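\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\thd}{\ensuremath{\mathrm{th}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newtheorem{observation}{Observation}

\begin{document}
\pagestyle{plain}
\title{Beyond Two Colors in the Threshold Cover Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The threshold dimension $\thd(G)$ of a graph $G$ is the number of threshold subgraphs needed to cover its edges. It is at least the chromatic number of the auxiliary graph $G^*$ of Chv\'atal and Hammer, and a theorem of Raschle and Simon gives equality when $G^*$ is bipartite. We study how far this theorem extends. We show that every pair $t\geq k\geq 4$ occurs as $\thd(G)=t$, $\chi(G^*)=k$, and that an $n$-vertex split graph with $\chi(G^*)=4$ can have threshold dimension $\Omega(\log n/\log\log n)$. The same construction answers a question of Felsner and Trotter: the dimension of a poset is not bounded by any function of the chromatic number of its graph of incomparable pairs. On the positive side, we strengthen the theorem for split graphs. If $H$ is any threshold subgraph of a split graph $G$, then the edges outside $H$ can be covered by two threshold subgraphs of $G$ if and only if they induce a bipartite subgraph of $G^*$.
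\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple, and subgraphs are spanning unless they are said to be induced. Two edges of a graph $G$ \emph{conflict} if they can be written as $ab,cd$ with $ad,bc\in E(\overline{G})$. A graph in which no two edges conflict is a \emph{threshold graph}. The book~\cite{MP} is the standard reference on these graphs.

\begin{definition}[Threshold dimension]
The \emph{threshold dimension} $\thd(G)$ is the minimum number of threshold subgraphs of $G$ that together contain every edge of $G$.
\end{definition}

\begin{definition}[Auxiliary graph]
The vertices of the \emph{auxiliary graph} $G^*$ are the edges of $G$, and two of them are adjacent when they conflict in $G$.
\end{definition}

Both notions are due to Chv\'atal and Hammer~\cite{CH}. No threshold subgraph contains two edges that conflict in $G$, so $\thd(G)\geq\chi(G^*)$. Ibaraki and Peled~\cite{IP} proved that equality holds for split graphs with $\chi(G^*)=2$, and conjectured the same for all graphs. This was confirmed by Raschle and Simon~\cite{RS}, and Francis and Jacob~\cite{FJ} later found a new proof by the lexicographic method.

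\begin{theorem}[Raschle-Simon]\label{thm:RS}
A graph $G$ has $\thd(G)\leq 2$ exactly when $G^*$ is bipartite.
\end{theorem}

Equality can fail for every value $\chi(G^*)\geq 4$, as shown by Cozzens and Leibowitz~\cite{CL}. The size of the failure has been studied in the parallel setting of posets, where the role of $G^*$ is played by the graph of incomparable pairs. Felsner and Trotter~\cite{FT} constructed posets of dimension at least $(3/2)^{t-1}$ for which this graph has chromatic number $O(t)$. They asked whether the dimension is bounded by some function of the chromatic number. To our knowledge, their exponential separation was the largest known, and their question has remained open. We show that there is no such function in either setting.

\begin{theorem}\label{thm:unbounded}
\begin{enumerate}
\item[(a)] For all integers $t\geq k\geq 4$, and for $(k,t)=(3,4)$, there is a split graph $G$ with $\chi(G^*)=k$ and $\thd(G)=t$.
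\item[(b)] For every fixed $r\geq 1$, there are $n$-vertex split graphs $G$ with $\chi(G^*)\leq 3r+1$ and $\thd(G)=\Omega\big((\log n/\log\log n)^r\big)$.
\end{enumerate}
\end{theorem}

The version for posets is Corollary~\ref{cor:poset}. We believe that a poset with the values $(3,4)$ is already known (cf.~\cite{Tr}), and include that case only for completeness. The pairs $(k,k)$ are easily realized, so Theorems~\ref{thm:RS} and~\ref{thm:unbounded} determine all possible pairs $(\chi(G^*),\thd(G))$ except $(3,t)$ with $t\geq 5$. We have not been able to decide these.

Our second result shows that for split graphs, Theorem~\ref{thm:RS} does extend to covers by three threshold graphs, one of which is prescribed.

\begin{theorem}\label{thm:relative}
Let $H$ be a threshold subgraph of a split graph $G$. Then $E(G)\setminus E(H)$ can be covered by two threshold subgraphs of $G$ if and only if $G^*-E(H)$ is bipartite.
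\end{theorem}

When $H$ has no edges, this is the split case of Theorem~\ref{thm:RS}, which we use as the base of an induction. Section~\ref{sec:sharp} shows that Theorem~\ref{thm:relative} becomes false if $G$ is not required to be split, or if $H$ is replaced by an independent set of $G^*$ or by a union of two threshold subgraphs. The closest result that we know is the characterization of level planarity by constraints on pairs of vertices, without transitivity. That characterization is equivalent~\cite{BRS} to the Hanani-Tutte theorem for level graphs~\cite{FPSS}. Covers by two subgraphs under other side conditions are treated in~\cite{MP,Ta}.

To prove Theorem~\ref{thm:unbounded}, we construct disjoint boxes in $\mathbb{R}^3$ that cannot be split into few families on which the dominance relation is acyclic. Boxes in $\mathbb{R}^3$ have been a source of coloring counterexamples since Burling~\cite{Bu}, and describing boxes of many shapes by digit strings is a familiar device~\cite{Ch,To}. To prove Theorem~\ref{thm:relative}, we remove the edges of $H$ one at a time, in the manner of matrix completion arguments~\cite{GJSW}. Each step uses the mountain climbing theorem~\cite{GPY,Wh} and an exchange of colors. Such exchanges also appear in~\cite{IP,RS,Ta}.

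\section{Preliminaries}
A \emph{split graph} $G$ comes with a partition of its vertices into a clique $X$ and an independent set $Y$. A \emph{cross pair} is a pair $xy$ with $x\in X$ and $y\in Y$, always written in this order. It is a \emph{cross edge} if it belongs to $E(G)$ and a \emph{gap} otherwise.

Every edge has an end in $X$ and every non-edge has an end in $Y$. Hence the edges inside $X$ are isolated in $G^*$, and cross edges $xy,x'y'$ conflict precisely when $xy'$ and $x'y$ are gaps.

An ordering $<$ of $X\cup Y$ is \emph{admissible} if $x<y$ for every gap $xy$. It \emph{covers} the cross edge $xy$ if $y<x$. The next fact is standard.

\begin{lemma}\label{lem:orders}
The edges covered by an admissible ordering, together with those inside $X$, form a threshold subgraph of $G$. Conversely, the cross edges of any threshold subgraph $H$ are exactly the edges covered by some admissible ordering.
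\end{lemma}
\begin{proof}
A conflict between $xy$ and $x'y'$ in the first subgraph would give $y<x<y'<x'<y$. For the converse, the sets $N_H(x)\cap Y$, $x\in X$, are nested, since no two edges conflict in $H$. List $X$ so that these sets increase. Put each $y\in Y$ just before its first neighbor in $H$, or at the end if it has none.\qed
\end{proof}

So if $G$ has a cross edge, then $\thd(G)$ is the least number of admissible orderings that cover all cross edges.

\begin{observation}\label{obs:delete}
For every vertex $v$, we have $\thd(G)-1\leq\thd(G-v)\leq\thd(G)$, and $(G-v)^*$ is an induced subgraph of $G^*$.
\end{observation}

The inequalities hold because stars, and induced subgraphs of threshold graphs, are threshold graphs.

\section{Proof of Theorem~\ref{thm:unbounded}}
\subsection{From disjoint boxes to split graphs}
A \emph{box} in $\mathbb{R}^d$ is a product $B=B_1\times\cdots\times B_d$ of nonempty bounded open intervals, its \emph{sides}. Write $B\preceq C$ if $\inf B_i<\sup C_i$ for every $i$. This relation is reflexive but not transitive. Two boxes intersect if and only if $B\preceq C$ and $C\preceq B$. A family of boxes is \emph{acyclic} if it has no members, not all equal, with $B^1\preceq B^2\preceq\cdots\preceq B^p\preceq B^1$.

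Given a finite family $\B$ of pairwise disjoint boxes in $\mathbb{R}^d$, let $G(\B)$ be the split graph with $X=\{x_B\colon B\in\B\}$ and $Y=\{y_B\colon B\in\B\}$ in which
\[x_By_C\text{ is a gap}\iff B\neq C\text{ and }B\preceq C.\]

\begin{lemma}\label{lem:boxgraph}
The edges of $G=G(\B)$ are covered by $d$ threshold subgraphs and one independent set of $G^*$. In particular, $\chi(G^*)\leq d+1$. Moreover, $\B$ is a union of $\thd(G)$ acyclic families.
\end{lemma}
\begin{proof}
Let $H_i$ consist of the edges inside $X$ and the pairs $x_By_C$ with $\sup C_i\leq\inf B_i$. These pairs are edges of $G$, and the sets $N_{H_i}(x)\cap Y$ are nested, so $H_i$ is a threshold subgraph. The only edges outside $H_1,\ldots,H_d$ are the edges $x_By_B$. If $x_By_B$ and $x_Cy_C$ were in conflict, then $B\preceq C\preceq B$, and the distinct boxes $B,C$ would intersect.

Now let $<$ be admissible. If it covers $x_By_B$, then $y_B<x_B<y_C$ for every $C\neq B$ with $B\preceq C$. Therefore the boxes $B$ for which $<$ covers $x_By_B$ form an acyclic family. The last statement follows from Lemma~\ref{lem:orders}.\qed
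\end{proof}

\subsection{Constructing the boxes}
Fix integers $L,m\geq 2$ and let $M=m+1$. For a word $w\in\{1,\ldots,m\}^L$, define
\begin{align*}
\alpha_j(w)&=\sum_{i\leq j}w_iM^{-i}, & I_j(w)&=\big(\alpha_j(w),\ \alpha_j(w)+M^{-j}\big) &&(0\leq j\leq L),\\
\beta_j(w)&=\sum_{i\geq j}w_iM^{i}, & J_j(w)&=\big(-\beta_j(w)-M^j,\ -\beta_j(w)\big) &&(1\leq j\leq L).
\end{align*}
Then $I_0(w)\supseteq\cdots\supseteq I_L(w)$ and $J_1(w)\subseteq\cdots\subseteq J_L(w)$. The intervals $I_j(w),I_j(w')$ are equal if $w,w'$ agree in positions $1,\ldots,j$, and are disjoint otherwise. The same holds for $J_j(w),J_j(w')$ and positions $j,\ldots,L$.

For $1\leq\ell\leq L$, the point $\alpha_\ell(w)$ cuts $I_{\ell-1}(w)$ into two nonempty open intervals, $P_\ell(w)$ on the left and $Q_\ell(w)$ on the right. Let $\B$ consist of the boxes
\[B(w,\ell)=P_\ell(w)\times Q_\ell(w)\times J_\ell(w).\]

\begin{observation}\label{obs:disjoint}
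The $Lm^L$ boxes $B(w,\ell)$ are pairwise disjoint.
\end{observation}
\begin{proof}
Let $(w,\ell)\neq(w',\ell')$, and suppose first that $\ell=\ell'$. If the words differ in a position before $\ell$, then the first sides of the two boxes are disjoint. Otherwise the third sides are disjoint.

Now let $\ell<\ell'$. The first two sides of $B(w',\ell')$ both lie in $I_\ell(w')$. This interval contains no multiple of $M^{-\ell}$, so it does not contain $\alpha_\ell(w)$. It is therefore disjoint from $P_\ell(w)$ or from $Q_\ell(w)$.\qed
\end{proof}

\begin{observation}\label{obs:triangle}
Let $w^+$ be obtained from $w$ by increasing its $\ell$th letter, and let $\ell<\ell'$. Then
\[B(w,\ell)\preceq B(w,\ell')\preceq B(w^+,\ell)\preceq B(w,\ell).\]
\end{observation}
\begin{proof}
The first two sides of $B(w,\ell')$ lie in $I_\ell(w)$. This interval is to the right of $P_\ell(w)$ and inside $Q_\ell(w)$. It is also inside $P_\ell(w^+)$ and to the left of $Q_\ell(w^+)$. The third side $J_{\ell'}(w)=J_{\ell'}(w^+)$ contains both $J_\ell(w)$ and $J_\ell(w^+)$. This proves the first two relations. The last holds because $P_\ell(w)\subseteq P_\ell(w^+)$, $Q_\ell(w^+)\subseteq Q_\ell(w)$, and $J_\ell(w^+)$ is to the left of $J_\ell(w)$.\qed
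\end{proof}

\subsection{No large acyclic families}
Let $\B^r$ be the family of all products $B(w^1,\ell_1)\times\cdots\times B(w^r,\ell_r)$. By Observation~\ref{obs:disjoint}, it consists of $L^rm^{rL}$ pairwise disjoint boxes in $\mathbb{R}^{3r}$. Part~(a) of the theorem needs only $r=1$.

\begin{lemma}\label{lem:count}
If $m=rL^r$, then $\B^r$ is not a union of fewer than $L^r/2$ acyclic families.
\end{lemma}
\begin{proof}
An \emph{$i$-raise} of a member of $\B^r$ is a member obtained from it by increasing the $\ell_i$th letter of $w^i$. For each $i$, the family $\B^r$ splits into $L^rm^{rL-1}$ groups of size $m$, each linearly ordered by $i$-raising.

Let $\A_0\subseteq\B^r$ be acyclic. For $i=1,\ldots,r$, let $\A_i$ consist of the members of $\A_{i-1}$ that have an $i$-raise in $\A_{i-1}$. Each step discards at most one member of each group, so
\[|\A_0\setminus\A_r|\leq rL^rm^{rL-1}=m^{rL}.\]
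Starting from any member of $\A_r$ and any $S\subseteq\{1,\ldots,r\}$, we can perform one $i$-raise for each $i\in S$, in decreasing order of $i$, and end in $\A_0$.

Suppose that distinct $B,C\in\A_r$ have the same words $w^1,\ldots,w^r$. Let their second indices be $\ell_1,\ldots,\ell_r$ and $\ell'_1,\ldots,\ell'_r$. Obtain $B^+\in\A_0$ from $B$ by raising at each $i$ with $\ell_i<\ell'_i$. Obtain $C^+\in\A_0$ from $C$ by raising at each $i$ with $\ell'_i<\ell_i$. Observation~\ref{obs:triangle} and reflexivity, applied in each factor, give
\[B\preceq C^+\preceq C\preceq B^+\preceq B.\]
This contradicts acyclicity. Hence $|\A_r|\leq m^{rL}$, and so $|\A_0|\leq 2m^{rL}=2|\B^r|/L^r$.\qed
\end{proof}

By Lemmas~\ref{lem:boxgraph} and~\ref{lem:count}, the graph $G=G(\B^r)$ has $\chi(G^*)\leq 3r+1$ and $\thd(G)\geq L^r/2$. It has $n_L=2L^r(rL^r)^{rL}$ vertices. Given a large $n$, take the largest $L$ with $n_L\leq n$ and add isolated vertices. Since $\log n<\log n_{L+1}=O(L\log L)$, we have $L=\Omega(\log n/\log\log n)$. This proves part~(b).

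\subsection{Prescribing both values}\label{sec:values}
Let $t\geq 4$. Take a split graph $G_1$, with parts $X_1,Y_1$, such that $\chi(G_1^*)\leq 4$ and $\thd(G_1)\geq t$. Let $G_2$ be the split graph with $|X_2|=|Y_2|=4$ whose cross edges form a perfect matching, so that $\chi(G_2^*)=\thd(G_2)=4$.

Combine the two graphs by making $X_1\cup X_2$ a clique and adding all edges between $X_1$ and $Y_2$. An edge of $G_1$ cannot conflict with an edge of $G_2$, since there is no gap between $X_1$ and $Y_2$. A new cross edge could conflict only with an edge between $X_2$ and $Y_1$, and there is none. So the auxiliary graph has chromatic number 4. Delete the vertices of $G_1$ one at a time. By Observation~\ref{obs:delete}, this chromatic number remains 4, and at some stage the threshold dimension is exactly $t$.

Next, add a vertex $x$ to $X$ and a vertex $y$ to $Y$, with $xy$ as the only new cross edge. This edge conflicts with every other cross edge. Hence $\chi(G^*)$ increases by exactly one, and by Lemma~\ref{lem:orders} so does $\thd(G)$. Repeating this gives all pairs $t\geq k\geq 4$.

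\medskip
For the pair $(3,4)$, let $X=\{x_i\colon i\in\mathbb{Z}_9\}$ and $Y=\{y_j\colon j\in\mathbb{Z}_9\}\cup\{z_c\colon c\in\mathbb{Z}_3\}$. Join $y_j$ to all of $X$ except $x_j$ and $x_{j+1}$. Join $z_c$ to $X_c=\{x_i\colon i\equiv c\pmod 3\}$. Call this split graph $G_9$.

\begin{lemma}\label{lem:G9}
$\chi(G_9^*)\leq 3$ and $\thd(G_9)\geq 4$.
\end{lemma}
\begin{proof}
We use colors in $\mathbb{Z}_3$. Give the edges at $z_c$ the color $c$. For $2\leq\delta\leq 8$, give $x_{j+\delta}y_j$ the color $j+\delta$ if $\delta\in\{3,4\}$, and the color $j+2$ otherwise.

If $x_iy_j$ conflicts with an edge at $z_c$, then $c\in\{j,j+1\}$ and $c\neq i$ modulo 3. The color of $x_iy_j$ is $i$ or $j+2$, so it is not $c$. Now consider conflicting edges at $y_j$ and $y_{j+D}$, where we may assume $1\leq D\leq 4$. The second has $\delta\geq 5$ and hence color $j+D+2$. The first has $\delta\in\{D,D+1\}$. For $D=1,2,3,4$, its color thus lies in $\{j+2\}$, $\{j+2,j\}$, $\{j,j+1\}$, $\{j+1,j+2\}$ respectively. So the coloring is proper.

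Suppose that three admissible orderings cover all cross edges. Edges at different vertices $z_c$ conflict, so the orderings can be named $<_c$, $c\in\mathbb{Z}_3$, with $<_c$ covering every edge at $z_c$. Then $X_c$ comes after $X\setminus X_c$ in $<_c$.

Let $x_i,x_j\in X_c$ with $x_i<_cx_j$. We claim that $x_{i+1}<_{c+1}x_{j+1}$. An ordering that covers $x_iy_j$ puts $x_i$ after both $x_j$ and $x_{j+1}$. It can only be $<_{c+2}$, so $x_{j+1}<_{c+2}x_i$. An ordering that covers $x_{j+1}y_i$ puts $x_{j+1}$ after both $x_i$ and $x_{i+1}$. It is then neither $<_c$ nor $<_{c+2}$, and the claim follows. Applying the claim three times, we see that if $x_j$ is the last vertex of $X$ in $<_0$, then so is $x_{j+3}$. This is impossible.\qed
\end{proof}

Delete vertices from $G_9$ until its threshold dimension is exactly 4. The auxiliary graph is still 3-colorable, and by Theorem~\ref{thm:RS} it is not bipartite. This completes the proof of Theorem~\ref{thm:unbounded}.

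\section{Proof of Theorem~\ref{thm:relative}}
A cover by two threshold subgraphs gives a proper 2-coloring of $G^*-E(H)$, so only the converse needs proof.

A \emph{timing} of a split graph $G$ is a map $\tau\colon X\cup Y\to\mathbb{Z}$ such that $\tau(x)\leq\tau(y)$ for every gap $xy$. A cross pair $xy$ is \emph{visible} if $\tau(x)\leq\tau(y)$. Let $\Gamma(G,\tau)$ be the subgraph of $G^*$ induced by the visible cross edges. By Lemma~\ref{lem:orders}, there is a timing whose invisible pairs are exactly the cross edges of $H$. By the same lemma, it suffices to prove the following.

\begin{lemma}\label{lem:timing}
If $\Gamma(G,\tau)$ is bipartite, then two admissible orderings cover all visible cross edges.
\end{lemma}

In the next two subsections we fix a proper coloring of $\Gamma=\Gamma(G,\tau)$ with the colors 1 and 2.

\subsection{Walks and strands}
We regard a gap $a=x_ay_a$ as a set of two vertices. It is \emph{present} at the integer time $r$ if $\tau(x_a)\leq r\leq\tau(y_a)$. Two vertex sets \emph{touch} if they intersect or some gap has an end in each. Otherwise they are \emph{apart}. Thus two gaps $a,b$ are apart exactly when $x_ay_b$ and $x_by_a$ are edges. If $a,b$ are also present at a common time, then these edges are adjacent in $\Gamma$. In that case we write $a\rhd b$ if $x_ay_b$ has color 1. Exactly one of $a\rhd b$ and $b\rhd a$ then holds.

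A \emph{state} $(a_1,\ldots,a_k;r)$ consists of pairwise apart gaps that are present at time $r$. A \emph{move} leads from one state to another. It either changes the time by one, or replaces one gap by a gap sharing a vertex with it (possibly itself). Moves are reversible. They preserve $\rhd$, since a replacement of $a$ retains one of the edges $x_ay_b,x_by_a$. A \emph{walk} is a sequence of states connected by moves. Its $i$th \emph{trace} is the union of the $i$th gaps of its states.

The next lemma is the mountain climbing theorem, with its well-known parity proof~\cite{GPY,Wh}.

\begin{lemma}\label{lem:climb}
Let $W,W'$ be walks from time $s$ to time $t$ that use only times in $[s,t]$. Suppose that every trace of $W$ is apart from every trace of $W'$. Then there is a walk each of whose states joins a state of $W$ to a state of $W'$ with the same time. It can be chosen to begin with the two first states, to end with the two last states, and to use every state of $W$ and of $W'$.
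\end{lemma}
\begin{proof}
Cut each walk into maximal blocks of constant time. Add a dummy block of time $s-1$ at its beginning and one of time $t+1$ at its end. Form a graph on the pairs of blocks, one from each walk, that have equal times. Two pairs are adjacent if their blocks are consecutive in both walks.

If the two blocks of a non-dummy pair have $i$ and $j$ neighboring blocks of larger time, then the pair has the even degree $ij+(2-i)(2-j)$. The two dummy pairs have degree 1, so some path joins them. Follow this path. Within each non-dummy pair, move along one block and then along the other to the positions needed next. The position in each walk goes from first to last by single steps, so every state is used.\qed
\end{proof}

A \emph{strand over $[s,t]$} is a vertex set $A$ with the following properties:
\begin{itemize}
\item the gaps inside $A$ form a connected graph on $A$;
\item $\tau\leq t$ on $A\cap X$ and $\tau\geq s$ on $A\cap Y$;
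\item $A$ contains a gap present at $s$ and a gap present at $t$.
\end{itemize}
The traces of a walk whose set of times is $[s,t]$ are strands over $[s,t]$. The union of two touching strands over $[s,t]$ is again such a strand.

\begin{observation}\label{obs:ends}
Let $A_1,\ldots,A_k$ be pairwise apart strands over $[s,t]$. Any two states $(a_1,\ldots,a_k;r)$ with $a_i\subseteq A_i$ and $r\in\{s,t\}$ are connected by a walk.
\end{observation}
\begin{proof}
Every gap in $A_i$ is present at some time in $[s,t]$. Two gaps that share a vertex have nested intervals of presence. Hence any two one-gap states in $A_i$ with times in $[s,t]$ are connected by a walk within $A_i$ and $[s,t]$. By repeated use of Lemma~\ref{lem:climb}, each of the given states at time $s$ is connected to each of those at time $t$. There are states of both kinds, so the observation follows.\qed
\end{proof}

\subsection{Cyclic states}
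A state $(a,b,c;r)$ is \emph{cyclic} if $a\rhd b\rhd c\rhd a$. Part~(b) below is a relative of the triangle lemma for transitive orientations (see~\cite{Go}).

\begin{observation}\label{obs:cyclic}
Let $(a,b,c;r)$ be cyclic.
\begin{enumerate}
\item[(a)] There are no two apart strands over an interval $[r,t]$ such that one contains two of $a,b,c$ and the other contains the third.
\item[(b)] Let $a'$ be a gap that is present at $r$ and shares a vertex with $a$. If $a'$ is apart from one of $b,c$, then replacing $a$ by $a'$ is a move. The same holds for replacements of $b$ and of $c$.
\end{enumerate}
\end{observation}
\begin{proof}
For (a), we may assume that one strand contains $a,b$ and the other contains $c$. By Observation~\ref{obs:ends}, a walk connects $(a,c;r)$ to $(b,c;r)$. This contradicts $c\rhd a$ and $b\rhd c$.

For (b), suppose that $a'$ is apart from $c$ but touches $b$. Then $a\cup a'\cup b$ and $c$ are apart strands over $[r,r]$, contrary to~(a). The other cases are the same.\qed
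\end{proof}

\begin{lemma}\label{lem:apart}
The three traces of a walk of cyclic states are pairwise apart.
\end{lemma}
\begin{proof}
Take a shortest counterexample, and let its set of times be $[s,t]$. Its traces become pairwise apart if either its first or its last state is removed. So if two traces touch, one of them does so through the vertex discarded by the first move, and the other through the vertex introduced by the last move. Hence only one pair of traces touches. Their union and the third trace are then apart strands over $[s,t]$. A state of the walk at time $s$ now contradicts Observation~\ref{obs:cyclic}(a).\qed
\end{proof}

Let $\K$ be the set of all states reachable from a given cyclic state. It is finite, so a single walk visits all of it. Let $A,B,C$ be the traces of this walk and $[s,t]$ its set of times. By Lemma~\ref{lem:apart}, the sets $A,B,C$ are pairwise apart strands over $[s,t]$. A trace \emph{overhangs on the left} if it contains some $x\in X$ with $\tau(x)<s$. It \emph{overhangs on the right} if it contains some $y\in Y$ with $\tau(y)>t$.

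\begin{observation}\label{obs:K}
\begin{enumerate}
\item[(a)] $\K$ contains every state $(a,b,c;r)$ with $a\subseteq A$, $b\subseteq B$, $c\subseteq C$ and $r\in\{s,t\}$.
\item[(b)] The three traces do not all overhang on the same side.
\item[(c)] If $(a,b,c;r)\in\K$ and $b,c$ are present at $r'\in[s,t]$, then $(a',b,c;r')\in\K$ for some $a'$. The same holds for the other two pairs of gaps.
\end{enumerate}
\end{observation}
\begin{proof}
Part (a) follows from Observation~\ref{obs:ends}. If all traces overhang on the left, then each contains a gap present at both $s$ and $s-1$. By (a), $\K$ would contain a state at time $s-1$. The right side is symmetric, which proves~(b).

For (c), take a walk in $\K$ from time $s$ to time $t$ through $(a,b,c;r)$, and forget its first gaps. Insert a detour from $(b,c;r)$ to $(b,c;r')$ and back. Use Lemma~\ref{lem:climb} to combine the result with a one-gap walk in $A$ from $s$ to $t$. The combined walk starts in $\K$ by (a), and so it stays in $\K$.\qed
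\end{proof}

Let $E_{BC}$ be the set of all edges $x_by_c$ and $x_cy_b$ with $(a,b,c;r)\in\K$. Define $E_{AC}$ likewise.

\begin{lemma}\label{lem:closed}
If there is no side on which both $B$ and $C$ overhang, then $E_{BC}$ is a union of components of $\Gamma$. The same holds for $A$, $C$ and $E_{AC}$.
\end{lemma}
\begin{proof}
Let $uv\in E_{BC}$ be adjacent to $u'v'$ in $\Gamma$. The argument is symmetric in $B$ and $C$, so let $u=x_b$ and $v=y_c$, where $(a,b,c;r)\in\K$. The gaps $b'=uv'$ and $c'=u'v$ are apart. Since $\tau(u')\leq\tau(v')$, we have $\tau(u')\leq r$ or $r\leq\tau(v')$. These two cases correspond under exchanging $X$ with $Y$ and negating $\tau$, so assume that $\tau(u')\leq r$. Then $c'$ is present at $r$.

Because the state is cyclic, $uy_a$ and $uv$ have different colors. So $uy_a$ and $u'v'$ have the same color and do not conflict. As $uv'$ is a gap, $u'y_a$ must be an edge. Since $x_av$ is also an edge, $c'$ is apart from $a$. Observation~\ref{obs:cyclic}(b) gives $(a,b,c';r)\in\K$, and in particular $u'\in C$.

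Both $\tau(u)$ and $\tau(u')$ are at most $\tau(v')$. Hence $\tau(v')\geq s$, as otherwise $B$ and $C$ would both overhang on the left. The gaps $b,b',c'$ are therefore all present at $r'=\min\{r,\tau(v')\}\in[s,t]$. By Observation~\ref{obs:K}(c), we have $(a',b,c';r')\in\K$ for some $a'$. By Observation~\ref{obs:cyclic}(b), $(a',b',c';r')\in\K$. Thus $u'v'\in E_{BC}$.\qed
\end{proof}

\subsection{Making one more pair visible}
We prove Lemma~\ref{lem:timing} by induction on the number of invisible cross pairs. If there are none, then $G^*$ is bipartite, and Theorem~\ref{thm:RS} and Lemma~\ref{lem:orders} apply.

Otherwise choose an invisible pair $xy$ with $\tau(y)$ maximum, and put $T=\tau(y)+1$. Lowering all values above $T$ to $T$ does not change which pairs are visible. So assume that $\tau\leq T$, whence $\tau(x)=T$. Define $\tau'(x)=\tau'(y)=T$. On the other vertices, let $\tau'=T+1$ where $\tau=T$, and $\tau'=\tau$ elsewhere. The pairs visible under $\tau'$ are those visible under $\tau$, together with $xy$. Hence $\tau'$ is a timing of both $G$ and $G-xy$.

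\begin{lemma}\label{lem:step}
At least one of $\Gamma(G,\tau')$ and $\Gamma(G-xy,\tau')$ is bipartite.
\end{lemma}
\begin{proof}
In this proof, visibility and presence refer to $\tau$, and gaps are gaps of $G$. The graph $\Gamma(G,\tau')$ is $\Gamma$ with the extra vertex $xy$. The graph $\Gamma(G-xy,\tau')$ is $\Gamma$ with extra edges, which we call \emph{new conflicts}. They are the pairs $\{xv,uy\}$ of vertices of $\Gamma$ such that $uv$ is a gap.

Suppose that neither graph is bipartite. Choose a proper 2-coloring of $\Gamma$ with as few monochromatic new conflicts as possible. Let $\{xy',x'y\}$ be one of them, say of color 1. An odd cycle in $\Gamma(G,\tau')$ consists of $xy$ and a path $x_1y_1,\ldots,x_py_p$ in $\Gamma$ with $p$ even. Reversing the path if necessary, we may assume that $x_1y_1$ has color 1, so that $x_2y_2$ and $x_py_p$ have color 2. The pairs
\[x'y',\quad xy_1,\quad x_1y,\quad x_1y_2,\quad x_2y_1,\quad xy_p,\quad x_py\]
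are gaps. By visibility, $\tau(y')=\tau(y_1)=T$ and $\tau(x'),\tau(x_1)\leq T-1$.

\medskip\noindent\textit{Claim 1.} If $\tau(x_2)<T$, then $(x_2y_1,x'y',x_1y;T-1)$ is a cyclic state. If $\tau(x_2)=T$, then $(xy_1,x'y',x_1y_2;T)$ is a cyclic state.

\smallskip
We use the following rule: if $uv,u'v'$ have the same color and $uv'$ is a gap, then $u'v$ is an edge. Applied to $x_1y_1$ with $xy'$ and with $x'y$, it shows that $x_1y'$ and $x'y_1$ are edges. They are visible and conflict with $x'y$ and $xy'$ respectively, so both have color 2. Applied to each of them with $x_2y_2$, the rule shows that $x_2y'$ and $x'y_2$ are edges.

Suppose that $\tau(x_2)<T$. The visible edge $x_2y'$ conflicts with $x'y_1$, so it has color 1. The rule, applied to $x_2y'$ and $x'y$, shows that $x_2y$ is an edge. So the first triple is a state, and it is cyclic because $x_2y',x'y,x_1y_1$ have color~1.

Suppose that $\tau(x_2)=T$. Then $\tau(y_2)=T$, so $x'y_2$ is visible. It conflicts with $x_1y'$ and has color 1. The rule, applied to $x'y_2$ and $xy'$, shows that $xy_2$ is an edge. So the second triple is a state, and it is cyclic because $xy',x'y_2,x_1y_1$ have color 1. This proves the claim.

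\medskip
Denote the gaps of this state by $a_0,b_0,c_0$, and define $\K$, $A,B,C$ and $[s,t]$ from it as above. In both cases $y_1\in A$, $x',y'\in B$, $x_1\in C$ and $t\in\{T-1,T\}$.

\medskip\noindent\textit{Claim 2.} $E_{BC}$ is a union of components of $\Gamma$. It contains $x'y$, and $y\in C$.

\smallskip
The trace $C$ does not overhang on the right. This is clear if $t=T$. If $t=T-1$, then $A$ and $B$ overhang on the right, and Observation~\ref{obs:K}(b) applies.

Suppose that $A$ and $C$ do not both overhang on the left. Since $x_1y_1\in E_{AC}$, Lemma~\ref{lem:closed} gives $x_py_p\in E_{AC}$. This edge has color 2 and $c\rhd a$ throughout $\K$, so $x_p\in A$ and $y_p\in C$. In the first case of Claim~1 we have $y\in C$, and the gap $x_py$ makes $A$ touch $C$. In the second case $x\in A$, and the gap $xy_p$ does the same. Both contradict Lemma~\ref{lem:apart}.

So $A$ and $C$ overhang on the left, and hence $B$ does not. By Lemma~\ref{lem:closed}, $E_{BC}$ is a union of components. The rest of the claim is immediate in the first case of Claim~1. In the second case, $s\leq\tau(x')\leq T-1$ because $B$ does not overhang on the left. Observation~\ref{obs:K}(c) gives a state $(a,b_0,c_0;T-1)\in\K$. The gap $x_1y$ is apart from $b_0$, so it can replace $c_0$ by Observation~\ref{obs:cyclic}(b). This proves the claim.

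\medskip\noindent\textit{Claim 3.} Every new conflict $\{xv,uy\}$ with $uy\in E_{BC}$ is monochromatic.

\smallskip
Since $y\in C$, we have $u\in B$, and $uy$ has color 1. Since $xv$ is visible, $\tau(v)=T$. We first show that $v\in B$. For each state $(a,b,c;r)\in\K$, count the gaps among $x_av,x_bv,x_cv$. Any such gap is present at $r$.

Suppose that the count is always 0 or 3. A move changes it by at most one, and it is positive for a state containing $u$. So it is always 3, and $x_1v,x'v$ are gaps. Then $xv$ conflicts with both $x_1y_1$ and $x'y_1$. This is impossible, as these edges have different colors.

So the count is 1 or 2 for some state. Then a gap through $v$ shares a vertex with one gap of this state and is apart from another. By Observation~\ref{obs:cyclic}(b), $v$ belongs to a trace. As $uv$ is a gap and the traces are apart, this trace is $B$.

The gaps $a_0\subseteq A$ and $uv\subseteq B$ are both present at time $t$. Observation~\ref{obs:K}(a) gives $a_0\rhd uv$, so $uy_1$ is an edge of color 2. It conflicts with $xv$, which therefore has color 1. This proves the claim.

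\medskip
Now exchange the two colors on $E_{BC}$. By Claim~2, the coloring of $\Gamma$ remains proper. Since $xy_1$ is a gap and $y_1\in A$, we have $x\notin B\cup C$, so no edge at $x$ changes color. By Claim~3, every new conflict that is affected was monochromatic and ceases to be so. By Claim~2, $\{xy',x'y\}$ is affected. This contradicts the choice of the coloring.\qed
\end{proof}

Apply the induction hypothesis to $G$ or $G-xy$, as provided by Lemma~\ref{lem:step}, with the timing $\tau'$. In either case, the two resulting orderings are admissible for $G$ and cover every cross edge that is visible under $\tau$. This proves Lemma~\ref{lem:timing}, and with it Theorem~\ref{thm:relative}.

\section{Sharpness of Theorem~\ref{thm:relative}}\label{sec:sharp}
The set $E(H)$ cannot be replaced by an arbitrary independent set of $G^*$. Take the 3-coloring of $G_9^*$ from Lemma~\ref{lem:G9}. If two threshold subgraphs $H_1,H_2$ covered two of its color classes, then $G_9^*-E(H_1)$ would be bipartite. Theorem~\ref{thm:relative} would then give $\thd(G_9)\leq 3$, which is false.

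Nor can $H$ be replaced by a union of two threshold subgraphs. Take $G(\B)$ with $m=L$, and the subgraphs $H_1,H_2$ from Lemma~\ref{lem:boxgraph}. The remaining edges induce a bipartite subgraph of the auxiliary graph. By Lemma~\ref{lem:count}, at least $L/2-2$ threshold subgraphs are needed to cover them.

Finally, the theorem fails for general graphs. Let $G$ have the eight vertices $v,b,e,g,c,c',d,d'$ and the non-edges
\[be,\ bg,\ eg,\ vg,\ vc,\ vc',\ vd,\ vd',\ cd',\ c'd.\]
Let $H$ be the threshold subgraph formed by $dd'$ and all edges between $\{d,d'\}$ and $\{b,e,g\}$. Among the edges outside $H$, the edges $cd$ and $c'd'$ conflict. Every other conflict pairs $vb$ or $ve$ with an edge between $\{c,c'\}$ and $\{b,e,g\}$. So $G^*-E(H)$ is bipartite.

Suppose that two threshold subgraphs cover these edges. Both $vb$ and $ve$ conflict with $cg$, so they lie in the same subgraph $H_1$. It also contains one of $cd,c'd'$, say $cd$. Since $vd$ is a non-edge and $vb,cd$ do not conflict in $H_1$, we get $bc\in E(H_1)$. But $bc$ conflicts with $ve$.

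\section{Conclusion}
\noindent\textbf{The dimension of posets.}
The \emph{dimension} of a poset is the least number of linear extensions whose intersection is the poset. Its \emph{graph of incomparable pairs} has the ordered incomparable pairs as vertices, with $(a,b)$ adjacent to $(c,d)$ when $a\leq d$ and $c\leq b$. Our boxes answer the question of Felsner and Trotter~\cite{FT} directly.

\begin{corollary}\label{cor:poset}
For every $L\geq 2$, there is a poset with $2L^{L+1}$ elements and dimension at least $L/2$ whose graph of incomparable pairs is 4-colorable.
\end{corollary}
\begin{proof}
Take $\B$ with $m=L$. Replace each $B\in\B$ by a slightly smaller closed box with lower corner $p_B$ and upper corner $q_B$. Do this so that $B\preceq C$ still implies $p_B<q_C$ in every coordinate. Order these corners coordinatewise, and then delete all the relations $p_B<q_B$. The boxes are disjoint, so no other corner lies between $p_B$ and $q_B$. The result is therefore a poset.

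Give each pair $(p_B,q_B)$ the color 4. Two such pairs are nonadjacent because their boxes are disjoint. Every other incomparable pair $(a,b)$ has a coordinate $i$ with $a_i>b_i$, and we give it the color $i$. Adjacent pairs $(a,b),(c,d)$ of color $i\leq 3$ would give $a_i\leq d_i<c_i\leq b_i<a_i$. So the coloring is proper.

As in Lemma~\ref{lem:boxgraph}, the boxes $B$ for which a given linear extension puts $q_B$ before $p_B$ form an acyclic family. Lemma~\ref{lem:count} with $r=1$ now bounds the dimension.\qed
\end{proof}

\noindent\textbf{Open questions.}
Is $\thd(G)$ bounded when $\chi(G^*)=3$? By Theorem~\ref{thm:relative}, a split graph has $\thd(G)\leq 3$ as soon as one class of a 3-coloring of $G^*$ lies in a threshold subgraph. So the method of Lemma~\ref{lem:boxgraph} cannot give a negative answer.

One may also ask whether the dimension is at most polylogarithmic in the number of elements when the chromatic number $k$ is fixed. A poset whose graph of incomparable pairs is $k$-colorable contains no standard example of order $k+1$. A theorem of Hodor, Micek and Trotter~\cite{HMT} therefore bounds its dimension by $O(n^\alpha)$ for some $\alpha=\alpha(k)<1$, which is far above our lower bounds.

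\end{document}
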